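\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\renewcommand{\theenumi}{\roman{enumi}}
\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\nn{{\mathbb N}}
\def\Ap{\operatorname{Ap}}

\begin{document}
\title[Zeros and signs of cyclotomic exponents]{Zeros and signs of the cyclotomic exponents of a numerical semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree by determining the sets of indices along which the eventual vanishing of the cyclotomic exponents forces a numerical semigroup to be cyclotomic. The answer follows from a theorem of Skolem-Mahler-Lech type for these exponents. We also give an effective criterion which only involves the signs of a block of consecutive exponents.
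\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The polynomial $P_S(t)=(1-t)\sum_{s\in S}t^s$ of a numerical semigroup $S$ has a unique expansion
\[
P_S(t)=\prod_{n\geq 1}(1-t^n)^{e_n},\qquad e_n\in\zz .
\]
The integers $e_n$ are the \emph{cyclotomic exponents} of $S$. They were introduced by Ciolan, Garc\'ia-S\'anchez and Moree \cite{CGM}, who call $S$ \emph{cyclotomic} when $P_S$ is a product of cyclotomic polynomials, or equivalently when only finitely many $e_n$ are non-zero. They conjectured that the cyclotomic semigroups are the complete intersections, which was recently proved for semigroups with four minimal generators \cite{Xing}. Cyclotomic semigroups are symmetric, but the converse fails in every embedding dimension at least four \cite{SS}. A further family of counterexamples is treated in \cite{Zhang}, by exhibiting one large power sum of the roots of $P_S$.

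Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree computed $e_n$ at the gaps, at the minimal generators and at certain Betti elements of $S$. In \cite[Question 7.9]{CGHM} they ask whether some condition on $(e_n)$ weaker than having finite support already ensures that $S$ is cyclotomic, and they propose the existence of infinitely many zeros as a candidate. This paper answers their question.

We first describe the zeros and the growth of $(e_n)$ for an arbitrary semigroup.

\begin{introthm}[see Theorem \ref{structure}]
Let $S$ be a numerical semigroup which is not cyclotomic. There are a positive integer $N$ and a set $\mathcal D$ of proper divisors of $N$ such that, for all large $n$,
\[
e_n=0\quad\Longleftrightarrow\quad \gcd(n,N)\in\mathcal D .
\]
For each divisor $g\notin\mathcal D$ of $N$, the numbers $|e_n|^{1/n}$ with $\gcd(n,N)=g$ converge to a limit greater than one.
\end{introthm}

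The set $\mathcal D$ can be non-empty. In fact the zeros can have density arbitrarily close to one, even for symmetric semigroups (Example \ref{ex-dense}), so the proposed condition is not sufficient. What matters is the position of the zeros, and we obtain the exact condition.

\begin{introthm}[see Theorem \ref{test}]
For a set $A$ of positive integers the following are equivalent:
\begin{enumerate}
\item every numerical semigroup with $e_n=0$ for all but finitely many $n\in A$ is cyclotomic;
\item every positive integer divides some element of $A$.
\end{enumerate}
\end{introthm}

For instance, $S$ is cyclotomic as soon as $e_{k!}=0$ for infinitely many $k$, whereas vanishing at all large primes is not enough. The first theorem does not say how large $n$ must be. Our last result is effective, and it replaces vanishing by an inequality. We write $F(S)$ for the Frobenius number of $S$.

\begin{introthm}[see Theorem \ref{signs}]
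Let $S\neq\nn$ be a numerical semigroup and $d=F(S)+1$. If for one integer $x\geq 250\,d^2\log d$ the exponents $e_{x+1},\dots,e_{x+3d}$ are all non-negative, or all non-positive, then $S$ is cyclotomic.
\end{introthm}

The length $3d$ of the block is optimal up to a constant factor (Example \ref{ex-block}).

The starting point of the proofs is the classical formula which writes $ne_n$ as the M\"obius transform of a sequence of power sums. When $P_S$ has a single root of least modulus, this formula gives the asymptotics of $e_n$ at once. In general the leading terms can cancel, and the Skolem-Mahler-Lech theorem does not apply directly because the transform need not be a linear recurrence. We split the transform into two parts. The first one is a linear recurrence on each residue class, and a Galois argument shows that the second one changes neither its vanishing nor its rate of growth. The external tools are the growth theorem for recurrences of Evertse and van der Poorten-Schlickewei, Tur\'an's power sum inequality, and Dimitrov's solution of the Schinzel-Zassenhaus conjecture. The oscillation of recurrences with no positive dominant root is known in general \cite{BG}; here the Ap\'ery set gives an explicit version of it. The conjecture of \cite{CGM} on complete intersections is not settled in this paper.

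Section \ref{sec-background} fixes the notation and states the results we quote. Section \ref{sec-zeros} is about the zero set of the exponent sequence. In Section \ref{sec-test} we construct examples by gluing and prove the second theorem, and Section \ref{sec-signs} deals with signs.

\section{Background}\label{sec-background}

We refer to \cite{RG,Moree,CGM} for the basic facts on numerical semigroups and their polynomials. Throughout, $\nn=\{0,1,2,\dots\}$, $\mu$ is the M\"obius function and $\log$ is the natural logarithm.

\subsection{Numerical semigroups}
A \emph{numerical semigroup} is a submonoid $S\subseteq\nn$ with finite complement. Its \emph{Frobenius number} $F(S)$ is the largest integer outside $S$. We put
\[
H_S(t)=\sum_{s\in S}t^s,\qquad P_S(t)=(1-t)H_S(t).
\]
Then $P_S$ is a monic integer polynomial of degree $F(S)+1$ with $P_S(0)=P_S(1)=1$. The semigroup is \emph{symmetric} if and only if $P_S$ is palindromic \cite{Moree}.

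For a positive $m\in S$, the \emph{Ap\'ery set} $\Ap(S,m)$ consists of the least elements of $S$ in the $m$ residue classes modulo $m$. It contains $0$, its largest element is $F(S)+m$, and
\begin{equation}\label{apery}
\sum_{v\in\Ap(S,m)}t^v=(1-t^m)H_S(t)=(1+t+\dots+t^{m-1})P_S(t).
\end{equation}

\subsection{Cyclotomic exponents}
Let $P\in\zz[t]$ with $P(0)=1$. There are unique integers $e_n(P)$ such that $P=\prod_{n\geq1}(1-t^n)^{e_n(P)}$ in $\zz[[t]]$, and they are additive with respect to products of polynomials. Write $P=\prod_i(1-\alpha_it)$. The $\alpha_i$ are non-zero algebraic integers, which we call the \emph{inverse roots} of $P$. For $k\geq 1$ the power sum $s_k(P)=\sum_i\alpha_i^k$ is an integer. Taking logarithms in the two product expansions gives $s_k(P)=\sum_{n\mid k}ne_n(P)$, and therefore
\begin{equation}\label{mobius}
ne_n(P)=\sum_{j\mid n}\mu(j)\,s_{n/j}(P).
\end{equation}
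We write $e_n(S)$, or simply $e_n$, for $e_n(P_S)$.

\begin{notation}\label{not1}
Given a numerical semigroup $S$, we factor $P_S=CQ$ in $\zz[t]$, where $C$ is a product of cyclotomic polynomials $\Phi_k$ with $k>1$ and no root of $Q$ is a root of unity. Thus $Q(0)=1$, and $S$ is cyclotomic if and only if $Q=1$. If $Q\neq 1$ we denote by
\begin{itemize}
\item $\beta_1,\dots,\beta_r$ the inverse roots of $Q$, repeated according to multiplicity;
\item $\rho$ the maximum of the $|\beta_i|$, which is greater than one by Kronecker's theorem;
\item $w$ the number of roots of unity in the splitting field of $Q$;
\item $R$ the product of the primes dividing $w$, and $N=wR$.
\end{itemize}
\end{notation}

Since $\Phi_k=\prod_{n\mid k}(1-t^n)^{\mu(k/n)}$ for $k>1$, we have
\begin{equation}\label{reduction}
e_n(S)=e_n(Q)\quad\text{for all large } n.
\end{equation}

\subsection{Estimates for power sums}
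We will use three known results. The first is due to Evertse \cite{Ev} and to van der Poorten and Schlickewei \cite{PS}; a detailed proof can be found in the appendix of \cite{FH}.

\begin{theorem}\label{growth}
Let $\theta_1,\dots,\theta_k$ and $c_1,\dots,c_k$ be non-zero algebraic integers in $\cc$. Assume that $\theta_i/\theta_j$ is not a root of unity for $i\neq j$ and that $\lambda=\max_i|\theta_i|>1$. Then for every $\varepsilon>0$ and all sufficiently large $n$,
\[
|c_1\theta_1^n+\dots+c_k\theta_k^n|\geq\lambda^{(1-\varepsilon)n}.
\]
\end{theorem}

The second is a special case of Tur\'an's second main theorem \cite[Chapter 5]{Mon}, with the constant rounded up.

\begin{theorem}\label{turan}
Let $z_1,\dots,z_d\in\cc$ with $\max_i|z_i|=1$ and let $y\in\nn$. There is an integer $k$ with $y<k\leq y+d$ such that
\[
|z_1^k+\dots+z_d^k|\geq\left(\frac{d}{22(y+d)}\right)^d.
\]
\end{theorem}

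The third is Dimitrov's theorem \cite{Dim}, see also \cite{MS}.

\begin{theorem}\label{dimitrov}
A non-zero algebraic integer of degree at most $d$ which is not a root of unity has a conjugate of modulus at least $2^{1/(4d)}$.
\end{theorem}

\section{Zeros of the exponent sequence}\label{sec-zeros}

In this section $S$ is not cyclotomic and Notation \ref{not1} is in force. For a divisor $g$ of $N$ we put
\[
\mathcal C_g=\{n\geq1:\gcd(n,N)=g\},
\]
which is a union of residue classes modulo $N$.

\subsection{A truncated M\"obius transform}
We keep only the terms of \eqref{mobius} in which $j$ divides $R$.

\begin{definition}
For $n\geq1$ let
\[
b(n)=\sum_{j\mid\gcd(n,R)}\mu(j)\,s_{n/j}(Q)\in\zz .
\]
\end{definition}

A squarefree divisor of $n$ is uniquely the product of a divisor of $R$ and an integer coprime to $N$. Hence \eqref{mobius} becomes
\begin{equation}\label{split}
ne_n(Q)=\sum_{j\mid n,\ \gcd(j,N)=1}\mu(j)\,b(n/j).
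\end{equation}
If $n\in\mathcal C_g$, then all the arguments $n/j$ in \eqref{split} lie in $\mathcal C_g$ as well.

We now write $b(n)$ as an exponential sum. The subgroup of $\cc^*$ generated by $\beta_1,\dots,\beta_r$ is the direct product of its torsion subgroup, whose order divides $w$, and a free abelian group $G_0$. Accordingly
\[
\beta_i=\zeta_i\gamma_i,\qquad \zeta_i^w=1,\qquad\gamma_i\in G_0\setminus\{1\}.
\]
Choose an $R$-th root of each element of a basis of $G_0$, and let $G\subset\cc^*$ be the group they generate. These roots are multiplicatively independent, so $G$ is free abelian and $G_0$ is its subgroup of $R$-th powers. In particular, for $j\mid R$ each $\gamma_i$ has a unique $j$-th root $\gamma_i^{1/j}$ in $G$. Let
\[
\Theta=\{\gamma_i^{1/j}:\ 1\leq i\leq r,\ j\mid R\}.
\]
This is a finite set of algebraic integers in $G\setminus\{1\}$. Since $G$ has no torsion, neither an element of $\Theta$ nor a quotient of two distinct elements of $\Theta$ is a root of unity. Collecting terms we obtain
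\begin{equation}\label{expsum}
b(n)=\sum_{\theta\in\Theta}A_\theta(n)\,\theta^n,\qquad
A_\theta(n)=\sum_{(i,j)}\mu(j)\,\zeta_i^{n/j},
\end{equation}
where the last sum runs over the pairs $(i,j)$ with $j\mid\gcd(n,R)$ and $\gamma_i^{1/j}=\theta$.

\begin{lemma}\label{galois}
The coefficient $A_\theta(n)$ depends only on $\theta$ and on $n$ modulo $N$. The set
\[
\Theta_g=\{\theta\in\Theta: A_\theta(n)\neq0\}
\]
is the same for all $n\in\mathcal C_g$.
\end{lemma}

\begin{proof}
Let $n,n'\in\mathcal C_g$. Then $n'\equiv un\pmod N$ for some integer $u$ coprime to $N$, and $\gcd(n,R)=\gcd(n',R)$. If $j$ divides this greatest common divisor, then $n'/j\equiv un/j$ modulo $N/j$, hence modulo $w$. Therefore $A_\theta(n')=\sigma_u(A_\theta(n))$, where $\sigma_u$ is the automorphism of the $w$-th cyclotomic field which raises the $w$-th roots of unity to the power $u$. This gives the second statement, and the case $u=1$ gives the first.
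\end{proof}

If $\Theta_g$ is not empty we define $\rho_g=\max\{|\theta|:\theta\in\Theta_g\}$.

\begin{lemma}\label{rate}
If $\Theta_g$ is not empty, then $\rho_g>1$.
\end{lemma}

\begin{proof}
By Lemma \ref{galois}, for $k\in\nn$ we have
\[
b(g+kN)=\sum_{\theta\in\Theta_g}A_\theta(g)\,\theta^g\,(\theta^N)^k,
\]
so this sequence of integers satisfies a linear recurrence. If $\rho_g\leq1$, it takes finitely many values, and hence it is eventually periodic. Let $p$ be a period. For all large $k$,
\[
\sum_{\theta\in\Theta_g}A_\theta(g)\,\theta^g\,(\theta^{Np}-1)\,(\theta^N)^k=0.
\]
The numbers $\theta^N$ are distinct and non-zero, so the Vandermonde determinant gives $\theta^{Np}=1$ for all $\theta\in\Theta_g$. This is impossible, because $\Theta$ contains no root of unity.
\end{proof}

\begin{lemma}\label{dominant}
Let $\beta_i$ be an inverse root of modulus $\rho$ and let $g\mid N$. Assume that one of the following holds:
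\begin{enumerate}
\item $w$ divides $g$;
\item no inverse root of $Q$ has the form $\zeta\beta_i$ with $\zeta\neq1$ a root of unity.
\end{enumerate}
Then $\Theta_g$ is not empty and $\rho_g=\rho$.
\end{lemma}

\begin{proof}
If $\gamma_l^{1/j}=\gamma_i$, then $\rho^j=|\gamma_l|\leq\rho$, so that $j=1$. Thus
\[
A_{\gamma_i}(g)=\sum_{l:\ \gamma_l=\gamma_i}\zeta_l^{\,g}.
\]
In case (i) all terms of this sum are equal to $1$, and in case (ii) they are all equal to $\zeta_i^g$. In both cases $\gamma_i\in\Theta_g$. Since every element of $\Theta$ has modulus at most $\rho$, we get $\rho_g=\rho$.
\end{proof}

\subsection{The zero set}
Let $\mathcal D$ be the set of divisors $g$ of $N$ such that $\Theta_g$ is empty.

\begin{theorem}\label{structure}
Let $S$ be a numerical semigroup which is not cyclotomic and let $g$ be a divisor of $N$.
\begin{enumerate}
\item If $g\in\mathcal D$, then $e_n(S)=0$ for all large $n\in\mathcal C_g$.
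\item If $g\notin\mathcal D$, then $|e_n(S)|^{1/n}$ tends to $\rho_g>1$ as $n\to\infty$ in $\mathcal C_g$.
\item No element of $\mathcal D$ is divisible by $w$; in particular $N\notin\mathcal D$. Along the multiples of $w$, the numbers $|e_n(S)|^{1/n}$ tend to $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{reduction} we can replace $e_n(S)$ with $e_n(Q)$. If $g\in\mathcal D$, then $b$ vanishes on $\mathcal C_g$ by \eqref{expsum}. For $n\in\mathcal C_g$ every term of \eqref{split} is then zero, which proves (i).

Let $g\notin\mathcal D$, so that $\rho_g>1$ by Lemma \ref{rate}. By Lemma \ref{galois} there is a constant $K$ such that $|b(n)|\leq K\rho_g^n$ for all $n\in\mathcal C_g$. Applying this to the terms with $j>1$ in \eqref{split}, we find
\begin{equation}\label{tail}
|ne_n(Q)-b(n)|\leq Kn\rho_g^{n/2}\qquad(n\in\mathcal C_g).
\end{equation}
Fix $0<\varepsilon<1/2$. On each of the finitely many residue classes modulo $N$ which form $\mathcal C_g$, the coefficients $A_\theta(n)$ with $\theta\in\Theta_g$ are constant non-zero algebraic integers. Theorem \ref{growth} therefore gives
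\[
\rho_g^{(1-\varepsilon)n}\leq|b(n)|\leq K\rho_g^n
\]
for all large $n\in\mathcal C_g$. Together with \eqref{tail}, this shows that the limit points of $|e_n(Q)|^{1/n}$ along $\mathcal C_g$ lie between $\rho_g^{1-\varepsilon}$ and $\rho_g$. Letting $\varepsilon\to0$ proves (ii).

Finally, $w$ divides $n$ if and only if it divides $\gcd(n,N)$, so (iii) follows from (ii) and Lemma \ref{dominant}.
\end{proof}

In particular, the zeros of $(e_n)$ have a natural density, equal to $\frac1N\sum_{g\in\mathcal D}\varphi(N/g)$, and if $e_p=0$ for infinitely many primes $p$, then $e_n=0$ for all large $n$ coprime to $w$. Case (ii) of Lemma \ref{dominant} shows that the condition proposed in \cite{CGHM} can only fail when $P_S$ is degenerate in the following sense.

\begin{corollary}\label{degenerate}
Assume that $S$ is not cyclotomic and that $e_n(S)=0$ for infinitely many $n$. Then for every root $z$ of $P_S$ of least modulus there is a root of unity $\zeta\neq1$ such that $P_S(\zeta z)=0$.
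\end{corollary}

\begin{proof}
Otherwise Lemma \ref{dominant} (ii) applies to $\beta_i=1/z$ and $\mathcal D$ is empty. By Theorem \ref{structure} (ii), only finitely many exponents vanish.
\end{proof}

\begin{example}\label{ex345}
Let $T=\langle3,4,5\rangle$, so that $P_T=1-t+t^3$. The inverse roots are the roots of the irreducible polynomial $t^3-t^2+1$. They are a real number $\beta\in(-1,0)$ and two non-real numbers $\alpha,\bar\alpha$ of modulus $\tau=|\beta|^{-1/2}>1$. Hence $T$ is not cyclotomic.

Suppose that $\alpha^k=\bar\alpha^k$ for some $k\geq1$. A Galois automorphism sending $\alpha$ to $\beta$ would give $|\beta|^k=\tau^k$, which is absurd. By Lemma \ref{dominant} (ii) and Theorem \ref{structure}, $|e_n(T)|^{1/n}$ tends to $\tau$, and only finitely many $e_n(T)$ vanish.
\end{example}

\begin{remark}
The set $\mathcal D$ can be computed from $P_S$. Indeed $\Theta$ has at most $rR$ elements, so by the Vandermonde determinant $g\in\mathcal D$ if and only if the integers $b(g+kN)$ vanish for $0\leq k<rR$. Thus one can decide whether the exponent sequence of a given semigroup has infinitely many zeros. On the other hand, Theorem \ref{growth} is not effective, and our proof does not bound the finitely many zeros lying in the sets $\mathcal C_g$ with $g\notin\mathcal D$.
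\end{remark}

\section{Test sets}\label{sec-test}

\subsection{Gluing}
Our examples come from the well-known formula for the polynomial of a gluing (see \cite{CGM}), whose short proof we recall.

\begin{lemma}\label{gluing}
Let $T_1,T_2$ be numerical semigroups and let $q_1\in T_2$ and $q_2\in T_1$ be coprime positive integers. Then $S=q_1T_1+q_2T_2$ is a numerical semigroup and
\[
P_S(t)=P_{T_1}(t^{q_1})\,P_{T_2}(t^{q_2})\,\frac{(1-t)(1-t^{q_1q_2})}{(1-t^{q_1})(1-t^{q_2})}.
\]
In particular, $S$ is symmetric if $T_1$ and $T_2$ are, and for $n>q_1q_2$ we have
\[
e_n(S)=e_{n/q_1}(T_1)+e_{n/q_2}(T_2),
\]
where an exponent with non-integral index is zero.
\end{lemma}

\begin{proof}
The monoid $S$ generates the group $q_1\zz+q_2\zz=\zz$, so it is a numerical semigroup. Since $q_1q_2\in q_1T_1$, each element of $S$ can be written as $q_1s+q_2v$ with $s\in T_1$ and $v\in\Ap(T_2,q_1)$. Reduction modulo $q_1$ shows that this expression is unique. By \eqref{apery} we obtain
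\[
H_S(t)=H_{T_1}(t^{q_1})\,(1-t^{q_1q_2})\,H_{T_2}(t^{q_2}),
\]
which is the formula for $P_S$. The other statements follow from it, since the last factor is a palindromic polynomial.
\end{proof}

\begin{example}\label{ex-dense}
Let $T$ be a numerical semigroup which is not cyclotomic, let $q\geq2$, and choose $c\in T$ coprime to $q$. By Lemma \ref{gluing} the semigroup $S=qT+c\,\nn$ satisfies $e_{qn}(S)=e_n(T)$ for $n>c$, so it is not cyclotomic. However,
\[
e_n(S)=0\quad\text{for all } n>qc \text{ not divisible by } q.
\]
Thus its zeros have density at least $1-1/q$. For $T=\langle3,4,5\rangle$, $q=2$ and $c=3$ we get $S=\langle3,8,10\rangle$, with $P_S=(1-t+t^2)(1-t^2+t^6)$.

To obtain symmetric examples take $T=\langle5,6,7,8\rangle$, whose polynomial $1-t+t^5-t^9+t^{10}$ is palindromic. This semigroup is not cyclotomic \cite{CGM}: one computes $s_{13}(P_T)=14$, which is larger than the degree of $P_T$.
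\end{example}

\begin{example}
The limit $\rho_g$ in Theorem \ref{structure} does depend on $g$. Let $T$ and $\tau$ be as in Example \ref{ex345} and let $S=3T+4T$. By Lemma \ref{gluing}, $|e_n(S)|^{1/n}$ tends to $\tau^{1/3}$ along the multiples of $3$, and to $\tau^{1/4}$ along the multiples of $4$ which are not divisible by $3$. For all other $n>12$ we have $e_n(S)=0$.
\end{example}

\subsection{Characterization of test sets}

\begin{definition}
A set $A$ of positive integers is a \emph{test set} if every numerical semigroup $S$ with $e_n(S)=0$ for all but finitely many $n\in A$ is cyclotomic.
\end{definition}

\begin{theorem}\label{test}
For a set $A$ of positive integers the following are equivalent:
\begin{enumerate}
\item $A$ is a test set;
\item every symmetric numerical semigroup $S$ with $e_n(S)=0$ for all but finitely many $n\in A$ is cyclotomic;
\item every positive integer divides some element of $A$;
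\item $A$ is infinite, and every numerical semigroup $S$ with
\[
\limsup_{n\to\infty,\ n\in A}|e_n(S)|^{1/n}\leq1
\]
is cyclotomic.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) are clear. If (iii) fails, there is an integer $q\geq2$ which divides no element of $A$. Example \ref{ex-dense} then provides a symmetric semigroup which is not cyclotomic and has $e_n=0$ for all large $n\in A$. Hence (ii) implies (iii).

Assume (iii). For any positive integers $k$ and $l$ the set $A$ contains a multiple of $kl$, so it contains arbitrarily large multiples of $k$. In particular it is infinite. If $S$ is not cyclotomic, then $A$ contains infinitely many multiples of the integer $w$ of Notation \ref{not1}. Along them $|e_n(S)|^{1/n}$ tends to $\rho>1$ by Theorem \ref{structure} (iii). This proves (iv).
\end{proof}

\section{Signs of the exponent sequence}\label{sec-signs}

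\subsection{Oscillation of the power sums}
Here we use the fact that $P_S$ has a multiple of small degree with non-negative coefficients, given by \eqref{apery}.

\begin{proposition}\label{oscillation}
Let $S$ be a numerical semigroup which is not cyclotomic, let $d=F(S)+1$ and let $x\geq9d$ be an integer. There are integers $k_+,k_-$ in the interval $(x,x+3d]$ such that
\[
s_{k_+}(P_S)\geq B,\qquad s_{k_-}(P_S)\leq-B,\qquad\text{where}\quad B=\frac{\rho^x}{d}\left(\frac{d}{30x}\right)^d.
\]
\end{proposition}

\begin{proof}
Let $\alpha_1,\dots,\alpha_d$ be the inverse roots of $P_S$, whose largest modulus is $\rho$, and write $s_k=s_k(P_S)$. We apply Theorem \ref{turan} to the numbers $\alpha_i/\rho$, with $y=x+2d$. Since $22(x+3d)\leq30x$, we find an integer $k$ with $x+2d<k\leq x+3d$ and $|s_k|\geq dB$.

Let $m$ be the least positive element of $S$, so that $2\leq m\leq d$. By \eqref{apery}, the polynomial $\sum_{v\in\Ap(S,m)}t^v$ vanishes at each $1/\alpha_i$. Multiplying by $\alpha_i^k$ and summing over $i$ gives
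\[
s_k=-\sum_{v\in\Ap(S,m),\ v\neq0}s_{k-v}.
\]
The sum has $m-1<d$ terms. Hence one of them has sign opposite to that of $s_k$ and absolute value at least $B$. Its index $k-v$ is larger than $x$, because $v\leq F(S)+m<2d$.
\end{proof}

\subsection{An effective criterion}

\begin{theorem}\label{signs}
Let $S$ be a numerical semigroup which is not cyclotomic and let $d=F(S)+1$. For every integer $x\geq250\,d^2\log d$, at least one of the exponents $e_{x+1},\dots,e_{x+3d}$ is positive and at least one is negative.
\end{theorem}

\begin{proof}
Since $\nn$ and $\langle2,3\rangle$ are cyclotomic, we have $d\geq3$. In particular $x\geq9d$, so that $x+3d\leq4x/3$. An integer $n$ has at most $n/2$ proper divisors, each of them at most $n/2$. Thus for $n\leq x+3d$ formula \eqref{mobius} gives
\[
|ne_n-s_n(P_S)|\leq\frac n2\,d\rho^{n/2}<xd\rho^{2x/3}.
\]
By Proposition \ref{oscillation} it is enough to prove that $B\geq xd\rho^{2x/3}$, that is,
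\[
\rho^{x/3}\geq xd^2\left(\frac{30x}{d}\right)^d .
\]
The conjugates of $\beta_1$ are inverse roots of $P_S$, so $\rho\geq2^{1/(4d)}$ by Theorem \ref{dimitrov}. It therefore suffices to show that the function
\[
f(x)=\frac{x\log2}{12d}-d\log\frac{30x}{d}-\log(xd^2)
\]
is positive for $x\geq x_0=250\,d^2\log d$. In this range its derivative $\frac{\log2}{12d}-\frac{d+1}{x}$ is positive. Using $\log d>1$, $\log\log d\leq\frac12\log d$ and $d\geq3$, we obtain
\begin{align*}
\frac{f(x_0)}{d\log d}
&=\frac{250\log2}{12}-\frac{\log7500+\log d+\log\log d}{\log d}-\frac{\log250+4\log d+\log\log d}{d\log d}\\
&>14.4-\left(9+1+\tfrac12\right)-\tfrac13\left(6+4+\tfrac12\right)>0,
\end{align*}
which concludes the proof.
\end{proof}

\begin{example}\label{ex-block}
Let $q\geq2$ be coprime to $3$ and let $S=q\langle3,4,5\rangle+3\nn=\langle3,4q,5q\rangle$. By Lemma \ref{gluing} we have $d=5q-2$. By Example \ref{ex-dense}, $S$ is not cyclotomic, and its exponent sequence contains blocks of $q-1=(d-3)/5$ consecutive zeros arbitrarily far out. Thus the length $3d$ in Theorem \ref{signs} can be improved at most by a constant factor, even for semigroups with three generators.
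\end{example}

We end by collecting some explicit answers to \cite[Question 7.9]{CGHM}.

\begin{corollary}
Let $S\neq\nn$ be a numerical semigroup and $d=F(S)+1$. The following are equivalent:
\begin{enumerate}
\item $S$ is cyclotomic;
\item $e_{k!}=0$ for infinitely many $k$;
\item one of the sets $\{n:e_n\geq0\}$ and $\{n:e_n\leq0\}$ has upper density greater than $1-\frac1{3d}$;
\item for some integer $x\geq250\,d^2\log d$, the exponents $e_{x+1},\dots,e_{x+3d}$ are all non-negative or all non-positive.
\end{enumerate}
\end{corollary}

\begin{proof}
If $S$ is cyclotomic, then $e_n=0$ for all large $n$ and the other conditions hold. An infinite set of factorials satisfies condition (iii) of Theorem \ref{test}, so (ii) implies (i). If $S$ is not cyclotomic, then (iv) fails by Theorem \ref{signs}. The same theorem shows that the sets $\{n:e_n<0\}$ and $\{n:e_n>0\}$ both have lower density at least $\frac1{3d}$, so (iii) fails as well.
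\end{proof}

\end{document}
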